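\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Cf}{C^\infty_\flat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{range}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
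\numberwithin{equation}{section}

\title{Full Symmetrizers and the Cauchy Problem\\ for Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The massive gravity of de Rham, Gabadadze and Tolley is known to have the right number of constraints, but the well posedness of its Cauchy problem has remained conjectural, even near Minkowski space. We prove three results. First, the problem is locally well posed in $C^\infty$, for all values of the parameters and every smooth reference metric, under a pointwise and open condition of hyperbolicity. This condition holds near Minkowski space when the graviton mass is positive. Second, hyperbolicity extends to a whole cone of time directions, which gives local uniqueness and finite speed of propagation. Both results rest on the third: after the introduction of new unknowns and a choice of gauge, the linearized equations have an explicit \emph{full symmetrizer}, and hence, by a theorem of M\'etivier, a smooth microlocal symmetrizer.
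\end{abstract}

\tableofcontents

\section{Introduction}

We study existence, uniqueness and stability for the Cauchy problem of ghost free massive gravity \cite{dRGT,HR},
\begin{equation}\label{eq}
\left\{\begin{aligned}
& G(g)+\sum_{n=0}^3\beta_n T_n(E)=0,\qquad E=\sqrt{g^{-1}f},\\
& g_{|t=0}=g_0,\qquad \D_t g_{|t=0}=g_1 .
\end{aligned}\right.
\end{equation}
The unknown $g$ is a Lorentzian metric of signature $(-+++)$ and $G(g)$ is its Einstein tensor, seen as an endomorphism. The Lorentzian reference metric $f$ and the real constants $\beta_n$ are given. It is always assumed that $g^{-1}f$ has no eigenvalue in $]-\infty,0]$, and $E$ is its principal square root. With $e_n$ the elementary symmetric functions of the eigenvalues, $T_n=\sum_{j\le n}(-1)^je_{n-j}(E)E^j$, that is
\begin{equation}\label{newton}
T_n(E)^\mu{}_\nu=\frac1{n!}\,\delta^{\mu\mu_1\dots\mu_n}_{\nu\nu_1\dots\nu_n}\,
E^{\nu_1}{}_{\mu_1}\cdots E^{\nu_n}{}_{\mu_n}.
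\end{equation}
The cosmological constant and the squared mass are
\[
\Lambda=\beta_0+3\beta_1+3\beta_2+\beta_3,\qquad m^2=\beta_1+2\beta_2+\beta_3 .
\]
If $\Lambda=0$ and $f$ is the Minkowski metric $\eta$, then $g=\eta$ is a solution and the linearized equation is the Fierz--Pauli equation for a field of spin two and mass $m$.

When $\beta_1=\beta_2=\beta_3=0$, one has the classical theory of Y.~Choquet-Bruhat \cite{CB}: in harmonic coordinates, \eqref{eq} is a system of wave equations. With a mass term, the coordinates are tied to $f$ and this freedom is lost. The Bianchi identities give four first order conditions in its place. For a general mass term they leave six degrees of freedom, one of which is a ghost \cite{BD}. The terms in \eqref{eq} were found in \cite{dRGT}, and S.~Hassan and R.~Rosen \cite{HR} showed that they produce further constraints, which remove the ghost.

A count of constraints does not give well posedness, and here the constraints are a source of difficulty. A covariant scalar constraint is known when $\beta_3=0$ \cite{DMZ,BDS}, but its linearization, of order one in general, drops to order zero at $g=f$. The characteristics have been studied in \cite{DW,DSWZ}, and they can leave the light cone. An evolution scheme for $\beta_3=0$ is given in \cite{dRKTW}. The closest work is due to J.~Ko\.zuszek and T.~Wiseman \cite{KW}. For the minimal model $\beta_2=\beta_3=0$ with $f=\eta$, they found a first order formulation which is strongly hyperbolic at $g=\eta$, studied its symbol on nearby backgrounds, and conjectured that the Cauchy problem remains well posed there. To our knowledge, no existence theorem for general smooth constrained data has been available for any of the models \eqref{eq} with $m^2>0$.

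Our objective is to prove such a theorem for all of them. At $g=f$ the five polarizations of the field travel on the same cone, and a perturbation can split this cone into sheets which cross. One therefore cannot rely on a smooth diagonalization. We use instead the full symmetrizers of K.~O.~Friedrichs and P.~Lax \cite{FL}. These may depend on the time frequency and have to be positive only on the kernel of the symbol. G.~M\'etivier \cite{Me} proved that a smooth full symmetrizer yields a smooth symmetrizer in the usual sense, and used this to change the direction of time. In our problem the full symmetrizer comes from the symmetry of the Hessian of the action.

\bigbreak

We turn to the statements. In local coordinates $x=(t,x')$, write \eqref{eq} as $\cE(g,f)=0$, where
\[
\cE(g,f)=\sqrt{|\det g|}\,\Big(G(g)+\sum\beta_nT_n(E)\Big)g^{-1}
\]
is a symmetric contravariant density. It is the opposite of the variational derivative in $g$ of $\int\big(\mathrm{Scal}(g)-2\sum\beta_ne_n(E)\big)\sqrt{|\det g|}\,dx$. Thus the second order operator $\cH=\D_g\cE$ is equal to its formal transpose $\cH^t$. The operator $\cN=\D_f\cE$ has order zero. For a one form $a$, introduce the vector field $X_a=E^{-1}g^{-1}a$ and set
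\[
\cD a=\Lie_{X_a}g,\qquad \cA a=-\cN\,\Lie_{X_a}f,\qquad \cB=\cD^t\cA .
\]
On triples $\psi=(h,a,\pi)\in\RR^{15}$, made of a symmetric tensor, a one form and a scalar, consider
\begin{equation}\label{defP}
\cP=\begin{pmatrix}\cH&\cA&\cA d\\ \cA^t&\cB&\cB d\\ d^t\cA^t&d^t\cB&d^t\cB d\end{pmatrix}.
\end{equation}
Let $P(x,\zeta)$ be obtained by keeping the terms of order two and replacing $\D_\mu\D_\nu$ by $-\zeta_\mu\zeta_\nu$. We will see that it depends only on the $2$-jet of $(g,f)$ at $x$. For solutions, $\cP$ has no term of higher order and $P$ is \emph{admissible}. By this we mean that it is real symmetric, homogeneous quadratic in $\zeta$, and satisfies $P(\zeta)K(\zeta)=0$, where
\begin{equation}\label{defK}
K(\zeta)(\omega,\chi)=(\zeta\otimes\omega+\omega\otimes\zeta,\ \chi\zeta,\ 0),\qquad(\omega,\chi)\in\CC^4\times\CC .
\end{equation}
The map $K(\zeta)$ is injective for all $\zeta\in\CC^4\setminus\{0\}$. Such a $\zeta$ is called \emph{characteristic} if $\ker P(\zeta)\ne\ran K(\zeta)$. We write $\D_\nu P=\nu\cdot\D_\zeta P$, and $(\cdot,\cdot)$ for the hermitian product.

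\begin{defi}\label{defhyp}
An admissible symbol $P$ is hyperbolic in the real direction $\nu\neq0$ if, for all $\xi\in\RR^4$ and $\gamma\in\RR$ with $\zeta=\xi+i\gamma\nu\neq0$,
\begin{equation}\label{hyp}
P(\zeta)u=0\ \text{ and }\ \big(\D_\nu P(\xi)u,u\big)=0\quad\Longrightarrow\quad u\in\ran K(\zeta).
\end{equation}
The pair $(g,f)$ is hyperbolic at $x$ in the direction $\nu$ if $P(x,\cdot)$ has this property and $\cN(x)$ is invertible.
\end{defi}

For $\gamma\ne0$, \eqref{hyp} says that the characteristic speeds are real. For $\gamma=0$, it says that waves with the same frequency have energies of the same sign. Nothing is assumed on the multiplicities.

The data in \eqref{eq} are not free. We say that they \emph{satisfy the constraints} if they are the traces of a smooth metric $g^\circ$ such that
\begin{equation}\label{constr}
\cE(g^\circ,f)=O(t^5).
\end{equation}
This condition involves finitely many traces of $g^\circ$, and it is obviously necessary. For the Fierz--Pauli equation it amounts to the ten usual constraints, which express that the trace and the divergence of the field have zero Cauchy data.

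\begin{theo}\label{main}
Suppose that $f$ and $g^\circ$ are smooth near the hypersurface $\Sigma=\{t=0\}$, which is spacelike for $g^\circ$. Suppose that \eqref{constr} holds and that $(g^\circ,f)$ is hyperbolic in the direction $dt$ at every point of $\Sigma$. Then $\cE(g,f)=0$ has a smooth solution near $\Sigma$ with $g=g^\circ+O(t^3)$. Every smooth solution with the same Cauchy data $(g_0,g_1)$ is equal to $g$ near $\Sigma$.
\end{theo}

The dependence on the data is described on truncated cones
\begin{equation}\label{cone}
\Omega=\{0\le t\le T,\ |x'|\le c(2T-t)\}.
\end{equation}
For integers $s$, we denote by $\|k\|_s$ the norm in $H^s(\Omega)$ and by $|k|_s$ the sum of the $H^s$ norms of $k$ and $\D_tk$ on the base of $\Omega$.

\begin{theo}\label{stab}
In Theorem~$\ref{main}$, every point of $\Sigma$ is the center of the base of a cone $\Omega$ on which $g$ is defined and has the following properties.

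i) Let $\mathcal U$ be a neighborhood of $g$ in $C^\infty(\Omega)$. Every metric which satisfies \eqref{constr} and is close enough to $g^\circ$ in $C^\infty(\Omega)$ agrees, modulo $O(t^3)$, with a solution belonging to $\mathcal U$.

ii) For $s\ge5$ there are $\eps>0$ and $C$ such that every smooth solution $g'$ on $\Omega$ with $\|g'-g\|_{s+6}\le\eps$ satisfies $\|g'-g\|_s\le C|g'-g|_{s+6}$.
\end{theo}

The assumption is met in the usual vacua of the theory. The second inequality below is the bound of Higuchi \cite{Hi}.

\begin{prop}\label{einstein}
Suppose that $m^2>0$ and $3m^2>2\Lambda$. If $\mathrm{Ric}(f)=\Lambda f$, then $(f,f)$ is a solution, hyperbolic at every point in every timelike direction.
\end{prop}

\begin{cor}\label{mink}
Let $f=\eta$ and let the $\beta_n$ be arbitrary with $\Lambda=0$ and $m^2>0$. There is $\eps>0$ such that Theorems~$\ref{main}$ and $\ref{stab}$ apply to all $g^\circ$ satisfying \eqref{constr} and $|\D^\alpha(g^\circ-\eta)|\le\eps$ on $\{t=0\}$ for $|\alpha|\le2$.

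Moreover, on any bounded set, every smooth solution of the Fierz--Pauli equation on $\RR^4$ is the tangent at $\eta$ to a smooth curve of exact solutions.
\end{cor}

This proves, in the class $C^\infty$, the well posedness conjectured in \cite{KW}, and extends it to all the mass terms. Our estimates lose a fixed number of derivatives, which we have not tried to minimize, and we make no claim about the particular first order system of \cite{KW}.

\bigbreak

The second result concerns the propagation of perturbations. It shows that their speed is bounded in terms of the characteristics of $P$ alone.

\begin{theo}\label{speed}
Let $(g,f)$ be a smooth solution, hyperbolic at $x$ in the direction $\nu$, and let $\Gamma$ be the component of $\nu$ in the set of real noncharacteristic covectors. Then $\Gamma$ is an open convex cone and $(g,f)$ is hyperbolic at $x$ in all its directions.

Let $\phi$ be smooth with $\phi(x)=0$ and $d\phi(x)\in\Gamma$. If a smooth solution $(g',f)$ is equal to $(g,f)$ in $\{\phi<0\}$, then $g'=g$ near $x$.
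\end{theo}

The third result is the algebraic core of the paper. Consider symbols $L=L_2\tau^2+L_1(\xi')\tau+L_0(\xi')$, quadratic in $\zeta=(\tau,\xi')$ and depending smoothly on parameters. We say that they have a \emph{smooth symmetrizer} if $L_2$ is invertible and there is a positive definite hermitian matrix $R$, smooth in the parameters and in $\xi'\in S^2$, such that $R\bA$ is hermitian, where
\begin{equation}\label{comp}
\bA=\begin{pmatrix}0&\Id\\-L_2^{-1}L_0&-L_2^{-1}L_1\end{pmatrix}.
\end{equation}
Given two speeds $c_1,c_2>0$, let $q_j(\zeta)=q_j^{\alpha\beta}\zeta_\alpha\zeta_\beta=c_j^2\,\xi'\cdot\xi'-\tau^2$ and
\begin{equation}\label{defC}
C_j(\zeta)(h,a,\pi)=\Big(q_j^{\alpha\beta}\big(\zeta_\alpha h_{\beta\mu}-\tfrac12\zeta_\mu h_{\alpha\beta}\big),\ q_j^{\alpha\beta}\zeta_\alpha a_\beta\Big),
\end{equation}
so that $C_jK=q_j\Id$.

\begin{theo}\label{symm}
Let $P(z,\zeta)$ be a smooth family of admissible symbols, hyperbolic in the direction $dt$ for $z=z_0$. Let $c_1\ne c_2$ be large enough and set $L=P+C_2^tC_1$. Then the family $L(z,\Theta\zeta)$, where $z$ is near $z_0$ and $\Theta$ is a real $4\times4$ matrix near $\Id$, has a smooth symmetrizer.
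\end{theo}

Several ingredients are borrowed. The unknowns $a$ and $\pi$ are St\"uckelberg fields \cite{AGS}; see \cite{BDS,dRTZ} for the degeneracy of the mass term on general backgrounds. The gauge with two auxiliary cones is due to \'A.~Kov\'acs and H.~Reall \cite{KR}, who also used the symmetry of the symbol to construct a symmetrizer for weakly coupled Lovelock and Horndeski theories. The removal of the gauge follows a standard scheme, see \cite{HS}. Finally, we solve \eqref{eq} for $f$ in terms of the curvature of $g$, as in \cite{HSS}. This turns it into a problem of prescribed curvature, in the spirit of \cite{DT}, to which the Nash--Moser theorem applies.

\section{Hyperbolicity is sufficient for the well posedness}\label{secWP}

In this section we prove Theorems~\ref{main}, \ref{stab} and \ref{speed}. We use the results on symbols of Section~\ref{secsym}, which are independent of the rest of the paper. The computations on Taylor series and the tame estimates are left to the appendices.

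\subsection{The reference metric as a source term}

The value of $\cE$ at a point is a smooth function of $f$ and of the $2$-jet $j^2g$. Fix values of $(j^2g,f)$ at which $\cE=0$ and $\cN$ is invertible. Near them, the implicit function theorem gives a second order nonlinear operator $\Phi$ such that
\begin{equation}\label{Phi}
\cE(g,f)=0\quad\Longleftrightarrow\quad f=\Phi(g).
\end{equation}
Thus \emph{every} metric $g$ whose $2$-jet is close to the given one defines a solution $(g,\Phi(g))$. This matters, because the structure described below is established for solutions only. The operators attached to $g$ will be those of the pair $(g,\Phi(g))$. Differentiating $\cE(g,\Phi(g))=0$ gives
\begin{equation}\label{dPhi}
\Phi'(g)=-\cN^{-1}\cH .
\end{equation}
Note also that $\cE(g,f)=O(t^n)$ implies $\Phi(g)=f+O(t^n)$. In particular, on $\Sigma$, the pair $(g^\circ,f)$ of Theorem~\ref{main} has the $2$-jet of a solution.

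\subsection{Structure of the linearized equations}

Introduce the operators
\begin{equation}\label{QK}
\begin{aligned}
\cQ(h,a,\pi)&=h+\cD(a+d\pi),\\
\cK(\omega,\chi)&=\big(\Lie_{g^{-1}\omega}\,g,\ d\chi-gEg^{-1}\omega,\ -\chi\big).
\end{aligned}
\end{equation}
They satisfy $\cQ\cK=0$. For first order operators we define the principal symbol by replacing $\D$ by $\zeta$. The symbol of $\cK$ is then $K$, and we denote by $A$, $D$ and $B=D^tA$ those of $\cA$, $\cD$ and $\cB$.

\begin{prop}\label{struct}
The symbol $P$ is a smooth function of the $2$-jet of $(g,f)$. If $\cE(g,f)=0$, then $\cP=\cQ^t\cH\cQ$, this operator has order two, and $P$ is admissible.
\end{prop}

\begin{proof}
{\bf a)} Count all the derivatives, whether they act on $\psi$ or on $(g,f)$. Each term of $\cD$, $\cA$, $d$ or of their transposes contains one derivative, so each term of \eqref{defP} contains at most four. When two of them act on $\psi$, at most two act on $(g,f)$.

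{\bf b)} The tensor $\cE$ is covariant when $g$ and $f$ are transformed together. Hence, for a solution and any vector field $X$,
\begin{equation}\label{cov}
\cH\,\Lie_Xg+\cN\,\Lie_Xf=\Lie_X\cE=0 .
\end{equation}
Thus $\cA=\cH\cD$, $\cB=\cD^t\cH\cD=\cB^t$ and $\cP=\cQ^t\cH\cQ$.

{\bf c)} We show that $B(\zeta)\zeta=0$. Since $f=gE^2$,
\begin{equation}\label{symbAB}
\begin{aligned}
A(\zeta)a&=-\cN(\zeta\otimes y+y\otimes\zeta),\qquad y=gEg^{-1}a,\\
b\cdot B(\zeta)a&=2\,\big(A(\zeta)a\big)(\zeta,\,gX_b).
\end{aligned}
\end{equation}
A variation $\dot f$ of $f$ induces the variation $\dot E$ which is the unique solution of $E\dot E+\dot EE=g^{-1}\dot f$. Take $a=\zeta$ and $\dot f=\zeta\otimes y+y\otimes\zeta$. Because $E$ is self adjoint for $g$, the solution is $\dot E^\nu{}_\mu=\zeta^\nu\zeta_\mu$. Substitute it in \eqref{newton} and contract with $\zeta_\mu$. The antisymmetric symbol $\delta$ is then contracted with $\zeta_\mu\zeta_{\mu_j}$ for some $j$, and the result is zero. Therefore $(A(\zeta)\zeta)(\zeta,\cdot)=0$ and $B(\zeta)\zeta=0$.

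{\bf d)} It follows that $\cB d$ has order at most two, and so has its transpose $d^t\cB$. The scalar operator $d^t\cB d$ has order at most three and is equal to its transpose, so its terms of order three vanish. Hence $\cP$ has order two. Since $\cP=\cP^t$, the matrix $P$ is symmetric. The terms of order three in $\cP\cK=0$ give $PK=0$.
\end{proof}

In particular, for solutions $P$ is a principal symbol, and hyperbolicity does not depend on the coordinates.

\begin{cor}\label{left}
At all values of $(g,f)$ where $\cN$ is invertible, and for all covectors $\zeta$ and $y$,
\[
\big(\cN(\zeta\otimes y+y\otimes\zeta)\big)(\zeta,\,gX_\zeta)=0 .
\]
\end{cor}

\begin{proof}
The value and the Einstein tensor of a metric can be prescribed at a point. By \eqref{Phi}, the given values are therefore those of a solution. Then $B$ is symmetric, so $\zeta\cdot B(\zeta)a=0$ for all $a$, and we use \eqref{symbAB}.
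\end{proof}

\subsection{The main estimate}

Let $\underline g$ be such that $(\underline g,\Phi(\underline g))$ is hyperbolic at the origin in the direction $dt$. The symbol attached to a metric $g$ is a smooth function $P(z,\zeta)$ of $z=j^4g$. Every $z$ near $z_0=j^4\underline g(0)$ is the jet of a metric, so all these symbols are admissible. We fix $c_1,c_2$ and open balls $Z$ and $Z'$, centered at $z_0$ and $\Id$, on which Theorem~\ref{symm} holds. The operator
\[
\cL=\cP+\cC_2^t\,\cC_1,\qquad \cC_j=C_j(\D),
\]
has principal symbol $L(j^4g,\zeta)$.

We recall what a smooth symmetrizer provides. Consider on a strip $[0,T]\times\RR^3$ a second order operator $\widetilde\cL$ with smooth coefficients, constant for large $|x'|$. Suppose that its principal symbol is $L(z(x),\Theta(x)\zeta)$, where $(z,\Theta)$ is smooth, constant for large $|x'|$, with values in $Z\times Z'$. In the unknowns $(\langle D_{x'}\rangle\psi,D_t\psi)$ it becomes a symmetrizable first order pseudodifferential system. By the classical theory (\cite{Ta}, Chapter IV), for $F\in H^\infty$ the equation $\widetilde\cL\psi=F$ has a unique solution in $H^\infty$ with zero Cauchy data, and
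\begin{equation}\label{energy}
\sum_{|\alpha|\le1}\|\D^\alpha\psi(t)\|_{L^2(\RR^3)}\le C_0\int_0^t\|F(t')\|_{L^2(\RR^3)}\,dt' .
\end{equation}
The constant $C_0$ is uniform when $(z,\Theta)$ stays in a compact set and finitely many derivatives of $(z,\Theta)$ and of the coefficients stay bounded. One also has $\|\psi\|_{H^s}\le C_s\|F\|_{H^s}$ on the strip.

Let $\Cf(\Omega)$ denote the space of smooth functions on $\Omega$ which are \emph{flat}, that is, vanish to infinite order on $\{t=0\}$. Following \cite{Ha}, a map $F$ is \emph{tame} if it is continuous and locally satisfies $\|F(u)\|_s\le C_s(1+\|u\|_{s+\ell})$ for all $s$, with $\ell$ fixed.

\begin{prop}\label{linear}
Fix $c$ large enough in \eqref{cone}. For all $T>0$ and all $g\in C^\infty(\Omega)$ such that $j^4g$ takes its values in $Z$:

i) $\cH$ is a bijection of $\Cf(\Omega)$, and the map $(g,J)\mapsto\cH^{-1}J$ is tame. If $J=0$ for $t\le\delta$, then $\cH^{-1}J=0$ for $t\le\delta$.

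ii) For all $s\geq 0$ there is $C$ such that, for all $k\in C^\infty(\Omega)$,
\begin{equation}\label{estH}
\|k\|_s\le C\big(\|\cH k\|_{s+4}+|k|_{s+6}\big).
\end{equation}
\end{prop}

\begin{proof}
We take $c>\max(c_1,c_2)$ such that $2/c$ is less than the radius of $Z'$.

{\bf a)} \emph{Uniqueness for $\cL$.} Let $\psi\in\Cf(\Omega)$ satisfy $\cL\psi=0$ for $t\le\delta$, where $\delta\le T$. Extend $\psi$ by $0$, and $g$ smoothly, to small negative times. Suppose that an interior point $x_*$ of $\Omega$ with $t_*<\delta$ belongs to the support of $\psi$. Let
\[
\phi=t+c^{-1}\big(|x'-x_*'|^2+\eps^2\big)^{1/2}.
\]
For $\eps$ small, the compact set $\{t\ge0,\ \phi\le\phi(x_*)\}$ is contained in $\{t<\delta,\ |x'|<c(2T-t)\}$. Let $y$ minimize $\phi$ on its intersection with the support. Near $y$, use the coordinates $(\tilde t,x')$ with $\tilde t=\phi-\phi(y)+|x'-y'|^2$. There the support is contained in $\{\tilde t\ge|x'-y'|^2\}$, and the principal symbol is $L(z,\Theta\zeta)$ with $|\Theta-\Id|\le2/c$.

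On a thin strip $0\le\tilde t\le\eps'$ we can thus extend $\psi$ by zero away from $y$. We can also make the coefficients constant away from $y$, since $Z\times Z'$ is convex. Then \eqref{energy} shows that $\psi=0$ near $y$, a contradiction. Hence $\psi=0$ for $t\le\delta$.

{\bf b)} \emph{Existence for $\cL$.} Use Lemma~\ref{spaces} to extend $j^4g-z_0$, the lower order coefficients and the source to the strip. Cut off the first extension close enough to $\Omega$ to keep $z$ in $Z$. The same cut off works for all nearby metrics. Solving on the strip and restricting to $\Omega$, we obtain for $F\in C^\infty(\Omega)$ a solution of $\cL\psi=F$ with $\psi=O(t^2)$ and
\begin{equation}\label{estL}
\|\psi\|_s\le C_s\|F\|_s .
\end{equation}
Since $L(dt)$ is invertible, any such solution is flat when $F$ is flat. By a), it is therefore unique. By Lemma~\ref{tame}, $(g,F)\mapsto\psi$ is tame for $F\in\Cf(\Omega)$.

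{\bf c)} \emph{Existence for $\cH$.} Given $J\in\Cf(\Omega)$, solve $\cL\psi=\cQ^tJ$ and apply $\cK^t$. Since $\cK^t\cQ^t=0$ and $\cP=\cQ^t\cH\cQ$, we find
\begin{equation}\label{propag}
(\cC_2\cK)^t\,\cC_1\psi=0 .
\end{equation}
The principal part of $\cC_2\cK$ is the scalar wave operator of speed $c_2<c$. Hence $\cC_1\psi=0$ in $\Omega$ and $\cQ^t(\cH\cQ\psi-J)=0$. The first component of this equation is $\cH\cQ\psi=J$. Thus $\cQ\cL^{-1}\cQ^t$ is a tame right inverse of $\cH$, and it has the stated support property.

{\bf d)} \emph{Uniqueness for $\cH$.} Let $k=O(t^2)$. Solve the wave system $\cC_1\cK w=\cC_1(k,0,0)$ with zero Cauchy data, so that $w=O(t^3)$. Then $\psi=(k,0,0)-\cK w$ satisfies
\begin{equation}\label{lift}
\psi=O(t^2),\qquad \cQ\psi=k,\qquad\cC_1\psi=0,\qquad \cL\psi=\cQ^t\cH k .
\end{equation}
Since $\cQ$ has order two, \eqref{estL} gives $\|k\|_s\le C\|\cH k\|_{s+4}$. This finishes the proof of i). For general $k$, apply this estimate to $k-k_{|t=0}-t\,\D_tk_{|t=0}$ to get \eqref{estH}.
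\end{proof}

\subsection{The nonlinear problem}

We use the Nash--Moser theorem in the following form (\cite{Ha}, Theorems II.3.1.1 and III.1.1.1). Consider a smooth map between open subsets of tame Fr\'echet spaces, tame together with all its derivatives. If its differential is invertible at every point and the family of inverses is tame, then the map is locally invertible with a smooth inverse. Nonlinear differential operators are tame together with their derivatives, and our spaces are tame by Lemma~\ref{spaces}.

\begin{prop}\label{NM}
Let $g$ and $\Omega$ be as in Proposition~$\ref{linear}$. The map
\[
(\hat g,v)\longmapsto\big(\hat g,\ \Psi_{\hat g}(v)\big),\qquad \Psi_{\hat g}(v)=\Phi(\hat g+v)-\Phi(\hat g),
\]
is a diffeomorphism between neighborhoods of $(g,0)$ in $C^\infty(\Omega)\times\Cf(\Omega)$.
\end{prop}

\begin{proof}
The differential maps $(k,\dot v)$ to
\[
\Big(k,\ \Phi'(\hat g+v)\dot v+\big(\Phi'(\hat g+v)-\Phi'(\hat g)\big)k\Big).
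\]
The last term is flat because $v$ is flat. By \eqref{dPhi} and Proposition~\ref{linear}, this triangular map has a tame inverse on the open set where $j^4\hat g$ and $j^4(\hat g+v)$ take their values in $Z$.
\end{proof}

Fix $\theta\in C_0^\infty(\RR)$ equal to $1$ on $[-1,1]$, and let $\theta_\delta=\theta(t/\delta)$. By Taylor's formula,
\begin{equation}\label{cut}
v\in\Cf(\Omega)\quad\Longrightarrow\quad\theta_\delta v\to0\ \text{ in }\Cf(\Omega)\text{ as }\delta\to0 .
\end{equation}

\begin{lem}\label{uniq}
Let $(g,f)$ and $(g',f)$ be smooth solutions near the origin in $\{t\ge0\}$, the first one being hyperbolic at the origin in the direction $dt$. If $g'-g$ is flat, it vanishes near the origin.
\end{lem}

\begin{proof}
Take $\underline g=g$ and $T$ so small that Proposition~\ref{NM} applies and $\Phi(g)=\Phi(g')=f$ on $\Omega$. Then $\Psi_g$ is a diffeomorphism from a neighborhood of $0$ onto a convex neighborhood of $0$. For $\delta$ small, the former contains $v=\theta_\delta(g'-g)$, and $w=\Psi_g(v)$ vanishes for $t\le\delta$. The curve $v_\sigma=\Psi_g^{-1}(\sigma w)$, $0\le\sigma\le1$, joins $0$ to $v$ and satisfies $\Phi'(g+v_\sigma)\D_\sigma v_\sigma=w$. By Proposition~\ref{linear}, $\D_\sigma v_\sigma=0$ for $t\le\delta$. Hence $v=0$ for $t\le\delta$.
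\end{proof}

\subsection{Proof of Theorems~\ref{main}, \ref{stab} and \ref{speed}}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Hyperbolicity is unchanged when $\nu$ is replaced by $-\nu$, so the results above apply on both sides of $\Sigma$. A solution equal to $g^\circ+O(t^3)$ is hyperbolic on $\Sigma$. By Proposition~\ref{formuniq}, any other solution with the same Cauchy data differs from it by a flat tensor. Uniqueness then follows from Lemma~\ref{uniq}. This argument is local on $\Sigma$.

Near a point of $\Sigma$, Proposition~\ref{formex} and Borel's theorem give a metric $\underline g=g^\circ+O(t^3)$ such that $r=f-\Phi(\underline g)$ is flat. The pair $(\underline g,\Phi(\underline g))$ has the same $2$-jet on $\Sigma$ as $(g^\circ,f)$, so Proposition~\ref{NM} applies to $\underline g$ on a small cone. By \eqref{cut}, for $\delta$ small we can define
\[
g=\underline g+\Psi_{\underline g}^{-1}(\theta_\delta r).
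\]
It satisfies $\Phi(g)=f$ for $0\le t\le\delta$. The same construction works for $t\le0$, and the two pieces have the same Taylor series on $\Sigma$. By uniqueness, the germs along $\Sigma$ of these local solutions agree on overlaps. After shrinking a locally finite covering, they define a solution near $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{stab}$]
Choose $\Omega$ so small that Proposition~\ref{NM} applies to $g$ and Proposition~\ref{formex} applies on the base. If a constrained metric $\hat g^\circ$ is close to $g^\circ$, its formal solution is close to the Taylor series of $g$ in the product topology. The map which sends a function of $C^\infty(\Omega)$ to its Taylor series on the base is onto by Borel's theorem, and hence open. Therefore the formal solution is the Taylor series of some $\hat g$ close to $g$ in $C^\infty(\Omega)$. The tensor $r=f-\Phi(\hat g)=\Phi(g)-\Phi(\hat g)$ is flat and small. Then $\hat g+\Psi_{\hat g}^{-1}(r)$ is a solution on $\Omega$, close to $g$. This proves i).

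For ii), let $k=g'-g$. By Taylor's formula, $\cH k$ is a smooth function of $(x,j^2k)$ which vanishes to second order at $j^2k=0$. The Moser inequalities and the embedding $H^5(\Omega)\subset C^2(\Omega)$ give
\[
\|\cH k\|_{s+4}\le C\|k\|_{C^2}\|k\|_{s+6}\le C'\eps\|k\|_s .
\]
For $\eps$ small this term is absorbed in the left side of \eqref{estH}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{speed}$]
The first part is Proposition~\ref{change} below. The second part is Lemma~\ref{uniq}, applied in coordinates where $t=\phi$.
\end{proof}

\section{Examples}

\subsection{Einstein metrics}

Here indices are moved with $g$, the factor $\sqrt{|\det g|}$ is omitted and $\zeta^2=g^{-1}(\zeta,\zeta)$. The principal symbol $H(\zeta)$ of $\cH$ is always that of the linearized Einstein tensor. With $\check h=h-\frac12(\tr h)g$, it is given by
\begin{equation}\label{symbH}
H(\zeta)h=\check\rho,\qquad \rho=\tfrac12\big(\zeta^2h-\zeta\otimes\check h\zeta-\check h\zeta\otimes\zeta\big).
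\end{equation}
One has $(H(\zeta)h)\zeta=0$. If $\zeta^2\neq0$, the kernel of $H(\zeta)$ consists of the tensors $\zeta\otimes\omega+\omega\otimes\zeta$. If $\zeta^2=0$ and $\zeta\ne0$, it is the six dimensional space $\{\check h\zeta=0\}$.

\begin{proof}[Proof of Proposition~$\ref{einstein}$]
At $E=\Id$, the matrix $\sum\beta_nT_n$ is equal to $\Lambda\Id$ and its differential is $\dot E\mapsto m^2(\tr\dot E\,\Id-\dot E)$. Thus $g=f$ is a solution, and $\cN\dot f=\frac12m^2(g\tr\dot f-\dot f)$ is invertible. It follows that
\[
B(\zeta)a=m^2\big(\zeta^2a-(\zeta\cdot a)\zeta\big),\qquad
\cA d\pi=m^2(\nabla^2\pi-g\,\Box\pi).
\]
The formula for the conformal variation of the Einstein tensor gives
\[
\cH(\pi g)=-\nabla^2\pi+g\,\Box\pi+\big(\Lambda-\tfrac32m^2\big)\pi g .
\]
Therefore $\cQ(m^2\pi g,0,\pi)=m^2\pi g+2\nabla^2\pi$ is mapped by $\cH$ to $-\frac12\kappa\pi g$, where $\kappa=m^2(3m^2-2\Lambda)>0$. Substitute $h+m^2\pi g$ for $h$. This leaves $K$ unchanged and transforms $P$, by congruence, into the block diagonal symbol
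\[
\mathrm{diag}\big(H(\zeta),\ B(\zeta),\ \kappa\zeta^2\big).
\]
All $\zeta$ with $\zeta^2\neq0$ are noncharacteristic. If $\nu$ is timelike, this covers the case $\gamma\ne0$ in \eqref{hyp}.

It remains to consider real null covectors $\zeta$. Then $\ker P(\zeta)/\ran K(\zeta)$ has dimension $2+2+1$. It is represented by the $u=(h,a,\pi)$ where $\tr h=0$ and $h$ and $a$ are tensors on the spacelike plane orthogonal to $\zeta$ and $\nu$. For such $u$,
\[
\big(P(\zeta+\sigma\nu)u,u\big)=(\zeta+\sigma\nu)^2\big(\tfrac12|h|^2+m^2|a|^2+\kappa|\pi|^2\big).
\]
Since $g^{-1}(\zeta,\nu)\neq0$, the derivative at $\sigma=0$ is a definite form. By \eqref{descent} below, this proves \eqref{hyp}.
\end{proof}

\subsection{Waves near Minkowski space}

\begin{proof}[Proof of Corollary~$\ref{mink}$]
For $\eps$ small, $\cN$ is invertible on $\Sigma$. The symbol of $(g^\circ,\eta)$ is admissible there, and close to that of $(\eta,\eta)$, by Proposition~\ref{struct}. It is hyperbolic by Proposition~\ref{einstein} and Lemma~\ref{open}.

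The jet of $\eta$ is constant, so Proposition~\ref{NM} applies to $g=\eta$ with any $T$. After a translation, we can assume that the bounded set lies in $\Omega\cap\{t>1\}$. Let $k$ solve the Fierz--Pauli equation $\Phi'(\eta)k=0$. Let $\chi(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. Then $w=\Phi'(\eta)(\chi k)$ is flat and vanishes for $t\ge1$. For $\sigma$ small, $g_\sigma=\eta+\Psi_\eta^{-1}(\sigma w)$ satisfies $\Phi(g_\sigma)=\eta$ for $t\ge1$, and its derivative at $\sigma=0$ is $\chi k$.
\end{proof}

\section{Hyperbolicity of symbols with a gauge invariance}\label{secsym}

\subsection{Basic properties}

Let $P$ be admissible. Since it is real symmetric and quadratic,
\begin{equation}\label{imag}
\mathrm{Im}\,\big(P(\xi+i\gamma\nu)u,u\big)=\gamma\big(\D_\nu P(\xi)u,u\big).
\end{equation}
So, for $\gamma\ne0$, the second equation in \eqref{hyp} follows from the first, and \eqref{hyp} means that $\xi+i\gamma\nu$ is noncharacteristic. Taking $\xi=0$ shows that $\nu$ is noncharacteristic. Next, differentiating $PK=0$ gives, for real $\xi$,
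\begin{equation}\label{descent}
\big(\D_\nu P(\xi)K(\xi)w,u\big)=-\big(P(\xi)K(\nu)w,u\big)=0,\qquad u\in\ker P(\xi).
\end{equation}
Thus $\D_\nu P(\xi)$ induces a hermitian form on $\ker P(\xi)/\ran K(\xi)$. For $\gamma=0$, \eqref{hyp} means that this form is definite.

\begin{lem}\label{open}
Among the pairs $(P,\nu)$ with $P$ admissible, hyperbolicity is an open condition.
\end{lem}

\begin{proof}
By \eqref{imag} and \eqref{descent}, the system of two equations in \eqref{hyp} is preserved when one adds to $u$ an element of $\ran K(\zeta)$. Hyperbolicity therefore fails exactly when this system has a solution with $|\xi|^2+\gamma^2=1$, $|u|=1$ and $K(\zeta)^*u=0$. By compactness, this is a closed condition.
\end{proof}

\subsection{Full symmetrizers}

We place ourselves under the assumptions of Theorem~\ref{symm}. Being noncharacteristic means that $P$ has its maximal rank $10$, which is an open condition satisfied at $\pm dt$. For large $c_1\neq c_2$, the real cones $\{q_1=0\}$ and $\{q_2=0\}$, deprived of the origin, are thus disjoint and noncharacteristic for $P(z_0,\cdot)$. We fix such speeds.

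\begin{prop}\label{full}
For $(z,\nu)$ near $(z_0,dt)$, the matrix $L(z,\xi+i\gamma\nu)$ is invertible when $\gamma\neq0$. Moreover there is a real matrix $S(z,\xi)$, smooth and homogeneous of degree $0$ in $\xi\in\RR^4\setminus\{0\}$, such that $SL$ is symmetric and
\begin{equation}\label{pos}
\big(S(z,\xi)\,\D_\nu L(z,\xi)u,u\big)>0\qquad\text{for }u\in\ker L(z,\xi),\ u\ne0 .
\end{equation}
\end{prop}

\begin{proof}
From $K^tP=0$ and $C_jK=q_j\Id$ we get
\begin{equation}\label{KL}
K^tL=q_2\,C_1,\qquad\text{and}\qquad \ker C_1\cap\ran K=\{0\}\ \text{ if }q_1\neq0 .
\end{equation}
If $q_2\neq0$, then $\ker L=\ker P\cap\ker C_1$. Hence $L$ is invertible at every noncharacteristic $\zeta$ with $q_1q_2\neq0$. For $\nu$ near $dt$ the $q_j$ are hyperbolic in the direction $\nu$, and the first assertion follows from Lemma~\ref{open}.

We first construct $S$ near a point $(z_0,\underline\xi)$ with $|\underline\xi|=1$. If $SL=Y$, then $S\,\D_\nu L\,u=\D_\nu Y\,u$ for $u\in\ker L$. We therefore look for a smooth $S$ such that $Y$ is symmetric near that point and, at the point,
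\begin{equation}\label{nonzero}
(\D_{dt}Yu,u)\neq0\qquad\text{for }u\in\ker L,\ u\neq0 .
\end{equation}

{\bf a)} Suppose that $q_1q_2\neq0$ at $\underline\xi$. Take
\[
S=S_0:=\Id-q_2^{-1}C_2^tK^t,\qquad Y=P .
\]
A nonzero $u\in\ker L$ belongs to $\ker P$ and not to $\ran K$. Thus \eqref{nonzero} follows from \eqref{hyp}.

{\bf b)} Suppose that $q_2(\underline\xi)=0$. Take $S=C_1^tK^t$, so that $Y=q_2C_1^tC_1$. The form in \eqref{nonzero} is $\D_{dt}q_2\,|C_1u|^2$, and $\D_{dt}q_2\neq0$. If $Lu=0$ and $C_1u=0$, then $Pu=0$. Since $\underline\xi$ is noncharacteristic and $q_1(\underline\xi)\ne0$, \eqref{KL} gives $u=0$.

{\bf c)} Suppose that $q_1(\underline\xi)=0$. Near the point, $q_2\ne0$ and $\ker P=\ran K$, so $P+KK^t$ is invertible. With $K^+=(K^tK)^{-1}K^t$ one has $(P+KK^t)(\Id-KK^+)=P$. Hence
\[
q_1K^+=C_1KK^+=\big(q_2^{-1}K^t-C_1(P+KK^t)^{-1}S_0\big)L .
\]
Multiplying by $(K^+)^t$ gives $S$, with $Y=q_1(K^+)^tK^+$. The form in \eqref{nonzero} is $\D_{dt}q_1\,|K^+u|^2$. It does not vanish, because $\ker L\subset\ran K$ and $K^+$ is injective on $\ran K$.

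In each case the form is definite, and changing the sign of $S$ if necessary we get \eqref{pos} at $(z_0,\underline\xi,dt)$. Limits of unit vectors of nearby kernels belong to the kernel, so \eqref{pos} persists in a neighborhood. Symmetry and positivity are preserved by convex combinations. We conclude with a finite partition of unity on the sphere, and extend by homogeneity.
\end{proof}

\subsection{Smooth symmetrizers}

The passage to a symmetrizer which does not depend on $\tau$ is given by the following result.

\begin{theo}[\cite{Me}, Theorem 6.5 of the arXiv version]\label{metivier}
Let $\bA(y)$ and $\bS(\tau,y)$ be smooth matrices, for $y$ in an open set and $\tau\in\RR$. Suppose that $\bS$ is bounded, that the eigenvalues of $\bA$ are real, and that $\bS\,(\tau-\bA)$ is hermitian. Suppose also that $\mathrm{Re}\,(\bS U,U)\ge c_0|U|^2$ on $\ker(\tau-\bA)$, with $c_0>0$ fixed. Then there is a smooth positive definite hermitian matrix $R(y)$ such that $R\bA$ is hermitian.
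\end{theo}

\begin{proof}[Proof of Theorem~$\ref{symm}$]
Let $y=(z,\Theta,\xi')$ with $\frac12<|\xi'|<2$, and let $\nu=\Theta\,dt$. Write $L(\tau)$ and $S(\tau)$ for the values of $L$ and $S$ at $(z,\Theta(\tau,\xi'))$. By Proposition~\ref{full}, $L_2=L(z,\nu)$ is invertible and the eigenvalues of the matrix \eqref{comp} are real. Set
\[
\bS(\tau,y)=\begin{pmatrix}S(\tau)(L_1+\tau L_2)&S(\tau)L_2\\0&0\end{pmatrix}.
\]
Then $\bS\,(\tau-\bA)=\mathrm{diag}(S(\tau)L(\tau),0)$ is symmetric. The kernel of $\tau-\bA$ consists of the vectors $U=(u,\tau u)$ with $L(\tau)u=0$, and for them
\[
(\bS U,U)=\big(S(L_1+2\tau L_2)u,u\big)=\big(S\,\D_\nu L\,u,u\big).
\]
Shrink the set of $(z,\Theta)$. By compactness, the eigenvalues are bounded and the positivity \eqref{pos} is uniform. Multiplying $\bS$ by a cut off in $\tau$, equal to one on the spectra, makes it bounded. Theorem~\ref{metivier} now applies.
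\end{proof}

\subsection{Changing the direction of time}

\begin{prop}\label{change}
Let $P$ be admissible and hyperbolic in the direction $\nu$. The component $\Gamma$ of $\nu$ in the set of real noncharacteristic covectors is an open convex cone, and $P$ is hyperbolic in all its directions.
\end{prop}

\begin{proof}
Near $\zeta\in\CC^4\setminus\{0\}$, choose a constant $15\times10$ matrix $W$ such that the square matrix $(K,W)$ is invertible. Since $PK=0$,
\[
p(\zeta)=\det\big(W^tP(\zeta)W\big)\big/\det\big(K(\zeta),W\big)^2
\]
does not depend on $W$. It is holomorphic on $\CC^4\setminus\{0\}$ and homogeneous of degree $10$, hence a polynomial by Hartogs' theorem. Its nonzero roots are the characteristic covectors, so $p$ is hyperbolic in the direction $\nu$. By G\aa rding's theorem \cite{Ga}, $\Gamma$ is an open convex cone and $p$ is hyperbolic in every direction $\nu'\in\Gamma$. This gives \eqref{hyp} for $\nu'$ when $\gamma\ne0$.

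Let $\xi$ be real and characteristic, and let $r$ be the dimension of $\ker P(\xi)/\ran K(\xi)$. For real $\vartheta$, let $M(\vartheta)$ be the matrix of the form induced by $\D_\vartheta P(\xi)$ on this space. Taking a Schur complement in $W^tPW$ gives
\[
p(\xi+\sigma\vartheta)=p_0\,\sigma^r\det M(\vartheta)+O(\sigma^{r+1}),\qquad p_0\ne0 .
\]
Since $M(\nu)$ is definite, $p$ has multiplicity $r$ at $\xi$. The multiplicity of a hyperbolic polynomial at a real point equals its order of vanishing in any direction of hyperbolicity (\cite{Ho}, Lemma 8.7.2). Hence $\det M(\nu')\neq0$ on $\Gamma$. As $\Gamma$ is connected, $M(\nu')$ is definite.
\end{proof}

\section{Appendix A : Taylor expansions}

We work with formal series in $t$ whose coefficients are smooth on a small closed ball of $\Sigma$, or equivalently with smooth functions modulo flat ones. The ball is chosen so that \eqref{Phi} is available. We assume that $\nu=dt$ is noncharacteristic. By \eqref{KL}, $L(dt)$ is then invertible for any choice of $c_1,c_2$.

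\begin{lem}\label{formlin}
Let $(g,f)$ be a formal solution.

i) If $J=O(t^n)$ with $n\ge3$, there is $\psi=O(t^n)$ such that $\cH\cQ\psi=J$.

ii) If $k=O(t^2)$ and $\cQ^t\cH k=O(t^n)$, then $k=O(t^n)$.
\end{lem}

\begin{proof}
In $\cL$, $\cC_1\cK$ and $(\cC_2\cK)^t$, the coefficient of $\D_t^2$ is invertible. For each of these operators, the Cauchy problem with zero data and a source $O(t^j)$ has a unique formal solution, which is $O(t^{j+2})$.

For i), solve $\cL\psi=\cQ^tJ=O(t^{n-2})$. Then $\cC_1\psi=O(t^2)$, so it vanishes by \eqref{propag}, and $\cH\cQ\psi=J$. For ii), the series $\psi$ in \eqref{lift} is $O(t^{n+2})$, and $k=\cQ\psi$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{formex}
For $g^\circ$ as in Theorem~$\ref{main}$, there is a formal solution equal to $g^\circ+O(t^3)$. Each of its coefficients depends continuously on $g^\circ$, in the $C^\infty$ topology.
\end{prop}

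\begin{proof}
Suppose that $\cE(g,f)=O(t^n)$ with $n\ge5$, so that $\Phi(g)=f+O(t^n)$. Apply Lemma~\ref{formlin} i) to the solution $(g,\Phi(g))$ and to $J=-\cE(g,f)$. We obtain $h=O(t^n)$ and $X=X_{a+d\pi}=O(t^{n-1})$ such that, by \eqref{cov},
\[
\cE(g,f)+\cH h-\cN\,\Lie_X\Phi(g)=0 .
\]
Consider the formal diffeomorphism $\vp(x)=x-X(x)$. Then $\vp^*f=f-\Lie_X\Phi(g)+O(t^{2n-4})$. Both $j^2h$ and $\vp^*f-f$ are $O(t^{n-2})$, and the differentials of $\cE$ at $(g,f)$ and at $(g,\Phi(g))$ differ by $O(t^n)$. Hence Taylor's formula gives
\[
\cE(g+h,\vp^*f)=O(t^{2n-4}).
\]
By covariance, $g'=(\vp^{-1})^*(g+h)$ satisfies $\cE(g',f)=O(t^{2n-4})$, and $2n-4\ge n+1$. Moreover $g'-g=O(t^{n-2})$, so the $2$-jet on $\Sigma$ is unchanged.

The process can therefore be iterated, starting from $g^\circ$. Each coefficient is fixed after finitely many steps, and is a smooth function of finitely many derivatives of $g^\circ$ and $f$.
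\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{formuniq}
Let $(g,f)$ be a formal solution such that, on $\Sigma$, $\cN$ is invertible and $dt$ is timelike and noncharacteristic. If $(g',f)$ is a formal solution with $g'-g=O(t^2)$, then $g'=g$.
\end{prop}

\begin{proof}
We assume that $g'-g=O(t^n)$ with $n\ge2$, and gain one order.

{\bf a)} The mass terms of the two equations differ by $O(t^n)$. At order $t^{n-2}$, the leading coefficient of $g'-g$ therefore lies in the kernel of the symbol \eqref{symbH} at $\nu=dt$. It is thus of the form $\nu\otimes\omega+\omega\otimes\nu$. It is removed when $g'$ is pulled back by $x\mapsto x-\frac{t^{n+1}}{n+1}g^{-1}\omega$. This map changes $f$ by $O(t^n)$ only, so the argument can be repeated once, at order $t^{n-1}$. We obtain $\vp(x)=x+X(x)$ with
\[
X=\frac{t^{n+1}}{n+1}\,v+O(t^{n+2}),\qquad\vp^*g'=g+h,\qquad h=O(t^{n+2}),
\]
and $\cE(g+h,\vp^*f)=0$. Let $k=h-\Lie_Xg$. Then $k=O(t^n)$ and $g'-g=k+O(t^{2n})$.

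{\bf b)} At a point of $\Sigma$ and for small vectors $w$, let $f_w$ be the pull back of $f$ by the linear map $\Id+w\otimes\nu$, and let $F(w)=\cE(g,f_w)$. Expand $\cE(g+h,\vp^*f)$, using $\D X=t^nv\otimes\nu+O(t^{n+1})$. The Einstein tensor does not contain $f$, and its second order coefficients depend only on the metric. Hence the nonlinear terms containing $h$ or its derivatives are $O(t^{2n+2})$. We get
\begin{equation}\label{exp}
\cH k=\cH h+\cN\,\Lie_Xf=-\tfrac12t^{2n}F''(0)(v,v)+O(t^{2n+1}).
\end{equation}
Contract the coefficient of $t^n$ with $\nu$. The contribution of $\cH h$ disappears, since $(H(\nu)\,\cdot)\nu=0$. There remains
\begin{equation}\label{first}
\big(F'(0)v\big)(\nu,\cdot)=0 .
\end{equation}

{\bf c)} The derivative of $f_w$ in the direction $v$ has the form $\nu\otimes y+y\otimes\nu$. Denote by $\mu(w)$ the covector $gX_\nu$ computed for the pair $(g,f_w)$. Corollary~\ref{left} gives
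\[
\big(F'(w)v\big)\big(\nu,\mu(w)\big)=0
\]
for all small $w$. Differentiate at $w=0$ in the direction $v$ and use \eqref{first}:
\begin{equation}\label{second}
\big(F''(0)(v,v)\big)\big(\nu,\mu(0)\big)=0 .
\end{equation}

{\bf d)} One has $\cQ^tJ=(J,\cD^tJ,d^t\cD^tJ)$. If $J=t^{2n}J_0+O(t^{2n+1})$, the only possible term of order $t^{2n-2}$ is in the last component, and it is a multiple of $J_0(\nu,\mu(0))$. By \eqref{exp} and \eqref{second}, $\cQ^t\cH k=O(t^{2n-1})$. Lemma~\ref{formlin} ii) gives $k=O(t^{2n-1})$. Since $2n-1\ge n+1$, we conclude that $g'-g=O(t^{n+1})$.
\end{proof}

\section{Appendix B : Tame estimates}

\begin{lem}\label{spaces}
There is a linear extension operator from $\Omega$ to $[0,T]\times\RR^3$, bounded for all the $H^s$ and $C^s$ norms, which preserves flatness and produces functions supported in a fixed compact set. The spaces $C^\infty(\Omega)$ and $\Cf(\Omega)$ are tame.
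\end{lem}

\begin{proof}
The change of variables $x'=(2T-t)y$ transforms $\Omega$ into the product of $[0,T]$ and a ball. Seeley's extension \cite{Se} in the radial variable acts at fixed $t$, and gives the first assertion.

The space $C^\infty(\mathbb T^4)$ is tame, and so are its tame direct summands (\cite{Ha}, Section II.1.3). Extending in $t$ as well and cutting off, we embed $C^\infty(\Omega)$ in $C^\infty(\mathbb T^4)$ for a large torus, with the restriction as a left inverse. For $\Cf(\Omega)$ we use the extension by zero to $t<0$. A left inverse is then obtained by subtracting from a function the Seeley extension of its restriction to the side $t\le0$, and restricting the result to $\Omega$.
\end{proof}

For an operator $\widetilde\cL$ on the strip, let $[\widetilde\cL]_j$ be one plus the $C^j$ norm of its coefficients. In the next lemma the Sobolev norms are those of the strip.

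\begin{lem}\label{tame}
Suppose that \eqref{energy} holds and that $[\widetilde\cL]_1\le C_0$. If $\psi$ is flat and $F=\widetilde\cL\psi$, then
\[
\|\psi\|_{s+1}\le C_s\big(\|F\|_s+[\widetilde\cL]_{s+1}\|F\|_0\big),
\]
where $C_s$ depends only on $s$, $T$ and $C_0$. Within this class, $\psi$ depends continuously on $F$ and on the coefficients.
\end{lem}

\begin{proof}
Apply \eqref{energy} to $\D^\alpha\psi$ for $|\alpha|\le s$. In the commutators, the derivatives of order $s+1$ of $\psi$ are multiplied by first derivatives of the coefficients. Gronwall's lemma absorbs them and gives
\[
\|\psi\|_{s+1}\le C\Big(\|F\|_s+\sum_{j=1}^s[\widetilde\cL]_{s+2-j}\|\psi\|_j\Big).
\]
The estimate follows by induction on $s$, using for $i+l=s$ the interpolation inequalities
\[
[\widetilde\cL]_{1+i}\|F\|_l\le C\big(\|F\|_s+[\widetilde\cL]_{s+1}\|F\|_0\big),\qquad
[\widetilde\cL]_{1+i}[\widetilde\cL]_{1+l}\le C[\widetilde\cL]_{s+1}.
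\]
Continuity follows by applying it to $\widetilde\cL'(\psi'-\psi)=F'-F+(\widetilde\cL-\widetilde\cL')\psi$.
\end{proof}

The coefficients of $\cL$ are nonlinear differential expressions of $g$, hence tame functions of $g$. Lemma~\ref{tame} therefore gives the tameness used in step b) of the proof of Proposition~\ref{linear}.

\end{document}
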